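\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\wsat}{\operatorname{wsat}}

\title{A short proof of the optimal lower bound on weak saturation numbers for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,H)$ of an $r$-uniform hypergraph $H$ is the least number of edges from which the complete hypergraph on $n$ vertices can be built by repeatedly adding an edge that completes a copy of $H$. Terekhov recently proved an asymptotically optimal lower bound on this number in terms of the minimum positive codegree of $H$, using polymatroids and the Kruskal--Katona theorem. We prove the same bound, for all values of the parameters, by a self-contained counting argument of about one page. We also simplify the construction that shows optimality. The counting argument applies to degrees of sets of any size, and so confirms a conjecture of Terekhov.
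\end{abstract}

\section{Introduction}

\begin{definition}
Let $H$ be an $r$-uniform hypergraph that is non-empty, meaning that it has an edge. An $r$-uniform hypergraph $F$ is \emph{weakly $H$-saturated} if its missing edges can be listed as $e_1,\dots,e_p$ so that each $e_i$ belongs to a copy of $H$ in $F\cup\{e_1,\dots,e_i\}$. The \emph{weak saturation number} $\wsat(n,H)$ is the least number of edges of such an $F$ with $n$ vertices.
\end{definition}

These numbers go back to Bollob\'as~\cite{Bollobas}. For graphs, Faudree, Gould and Jacobson~\cite{FGJ} stated the following general lower bound. Terekhov and Zhukovskii~\cite{TZ} found a gap in the original argument, gave a new proof, and showed that the coefficient of $n$ cannot be increased.

\begin{theorem}[\cite{FGJ,TZ}]\label{thm:graph}
If a graph $H$ has minimum degree $\delta\ge1$ and $n\ge|V(H)|$, then
\[
\wsat(n,H)\ge\left(\frac{\delta}{2}-\frac{1}{\delta+1}\right)n.
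\]
\end{theorem}

The hypergraph version is stated in terms of degrees of sets of vertices.

\begin{definition}
Let $H$ be a non-empty $r$-uniform hypergraph and let $0\le m<r$. The \emph{degree} of a set of vertices is the number of edges containing it. The \emph{shadow} $\partial_m(H)$ is the family of $m$-sets of positive degree, and $\delta_m(H)$ is the least degree of a member of $\partial_m(H)$. The \emph{minimum positive codegree} of $H$ is $\delta^*(H)=\delta_{r-1}(H)$.
\end{definition}

Terekhov~\cite{Terekhov} extended Theorem~\ref{thm:graph} to every uniformity.

\begin{theorem}[{\cite[Theorem 1.8]{Terekhov}}]\label{thm:main}
Let $r,\delta\ge1$. If an $r$-uniform hypergraph $H$ has $\delta^*(H)=\delta$ and $n\ge|V(H)|$, then
\[
\wsat(n,H)\ge\left(\frac{\delta}{r}-\frac{1}{\binom{r+\delta-1}{r-1}}\right)\binom{n}{r-1}.
\]
\end{theorem}

He also proved that the coefficient is best possible.

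\begin{theorem}[{\cite[Theorem 1.9]{Terekhov}}]\label{thm:optimal}
Let $r,\delta\ge1$. Some $r$-uniform hypergraph $H$ with $\delta^*(H)=\delta$ satisfies
\[
\wsat(n,H)\le\left(\frac{\delta}{r}-\frac{1}{\binom{r+\delta-1}{r-1}}\right)\binom{n}{r-1}+o(n^{r-1}).
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{Terekhov} is the only earlier one that we know of. It extends Kalai's linear algebraic method~\cite{Kalai} to polymatroids, builds suitable polymatroids from a multihypergraph version of Pikhurko's count matroids~\cite{Pikhurko}, and computes their rank. The resulting coefficient is then estimated through the Kruskal--Katona theorem and several inequalities for binomial coefficients.

In this paper we give a direct proof of Theorem~\ref{thm:main} that uses only double counting and induction. We also prove Theorem~\ref{thm:optimal} with a smaller construction. Our lower bound argument extends to sets of any size and gives the following result.

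\begin{theorem}\label{thm:general}
Let $0\le m<r$ and $\delta\ge1$, and let $k\ge r$ be the least integer with $\binom{k-m}{r-m}\ge\delta$. If an $r$-uniform hypergraph $H$ has $\delta_m(H)=\delta$ and $n\ge|V(H)|$, then
\[
\wsat(n,H)\ge\left(\frac{\delta}{\binom{r}{m}}-\frac{1}{\binom{k}{m}}\right)\binom{n}{m}.
\]
\end{theorem}

The inequality behind this theorem also settles~\cite[Conjecture 8.2]{Terekhov}; see Corollary~\ref{cor:conjecture}.

\paragraph{Proof Strategy}
We go through the copies of $H$ in the order in which the saturation process uses them, and from each copy we keep the edges not seen before. This gives disjoint pieces, each having all but at most one of its edges in $F$. Every $(r-1)$-set has degree at least $\delta$ in the first piece that covers it. It remains to bound the number of such sets in a single piece. If there are many of them, double counting suffices. If there are few, we sum the same bound over the links of the vertices.

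Both steps have precedents. For graphs, Ascoli and He~\cite[Section 3]{AH} assign each vertex to the first copy that uses it, together with its edges in that copy. They use this \emph{activation partition} to study the structure of minimum weakly saturated graphs, and our pieces are a variant of it. Comparing a number of edges minus one with a number of vertices or $(r-1)$-sets is the idea behind the parameter $\gamma$ of~\cite{TZ,Terekhov}. Our bound for a single piece is a form of~\cite[Theorem 6.7]{Terekhov}, with a different proof. Summation over links appears in Keevash's proof~\cite{Keevash} of Lov\'asz's version of the Kruskal--Katona theorem, and in~\cite[Proposition 6.5]{Terekhov} for hypergraphs in which all positive codegrees are at least $\delta$. What we add is that the pieces make polymatroids unnecessary, and that the exact inequality needed for a piece passes through the induction on links, so that no estimate on shadows is required.

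For Theorem~\ref{thm:optimal} we keep the approach of~\cite{Terekhov}, which follows Shapira and Tyomkyn~\cite{ST} in using R\"odl's covering theorem~\cite{Rodl}. That theorem is the only external result in our proofs, and the lower bounds do not use it.

\paragraph{Paper Structure}
Section~\ref{sec:prelim} constructs the pieces. Section~\ref{sec:lower} proves the bound for one piece and deduces Theorem~\ref{thm:main}. Section~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and the conjecture.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, and $K_n^r$ is the complete $r$-uniform hypergraph on $[n]$. Set operations on hypergraphs refer to their edge sets, and $|G|$ is the number of edges of $G$. The \emph{link} of a vertex $v$ in $G$ is $L_G(v)=\{e\setminus\{v\}\mid v\in e\in G\}$.

\section{A preliminary fact about weak saturation}\label{sec:prelim}

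The following proposition is all that the lower bounds need from the saturation process.

\begin{proposition}\label{prop:pieces}
Let $0\le m<r$, let $H$ be a non-empty $r$-uniform hypergraph, and let $F$ be a weakly $H$-saturated hypergraph on $[n]$, where $n\ge|V(H)|$. Then there are non-empty hypergraphs $G_1,\dots,G_t\subseteq K_n^r$ such that
\begin{enumerate}[(i)]
\item $|F|\ge\sum_{i=1}^t(|G_i|-1)$;
\item every $m$-subset of $[n]$ has degree at least $\delta_m(H)$ in some $G_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_p$ be the missing edges of $F$ in the order of their addition, and choose copies $H_i$ of $H$ with $e_i\in H_i\subseteq F\cup\{e_1,\dots,e_i\}$. Continue the list $H_1,\dots,H_p$ with all the other copies of $H$ in $K_n^r$, in any order. For each member of the list put
\[
G_i=H_i\setminus(H_1\cup\dots\cup H_{i-1}).
\]
The $G_i$ are pairwise disjoint, and $e_i\in G_i$ for $i\le p$. Hence each $G_i$ has at most one edge outside $F$. After discarding the empty $G_i$, we obtain~(i).

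Let $U$ be an $m$-subset of $[n]$. As $n\ge|V(H)|$, some copy of $H$ has an edge containing $U$. Let $H_i$ be the first such copy in the list. At least $\delta_m(H)$ edges of $H_i$ contain $U$, and none of them lies in an earlier copy. So they all lie in $G_i$, which proves~(ii).
\end{proof}

\section{Lower bound via \texorpdfstring{$\delta^*(H)$}{codegree}}\label{sec:lower}

\subsection{Bound on the number of heavy sets}

\begin{definition}
Fix an integer $\delta\ge1$. An $(r-1)$-set is \emph{heavy} in an $r$-uniform hypergraph $G$ if its degree in $G$ is at least $\delta$. Let $h(G)$ be the number of heavy sets.
\end{definition}

\begin{proposition}\label{prop:heavy}
Let $r\ge1$ and $k=r+\delta-1$. Every non-empty $r$-uniform hypergraph $G$ satisfies
\begin{equation}\label{eq:heavy}
|G|\ge\frac{\delta\,h(G)}{r}+1-\frac{h(G)}{\binom{k}{r-1}}.
\end{equation}
\end{proposition}

\begin{proof}
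We use induction on $r$ and write $h=h(G)$. If $h=0$, then \eqref{eq:heavy} says that $|G|\ge1$. If $h\ge\binom{k}{r-1}$, then \eqref{eq:heavy} follows from $r|G|\ge\delta h$, which holds because the degrees of the $(r-1)$-sets sum to $r|G|$. For $r=1$ there are no other cases.

Now let $r\ge2$ and $0<h<\binom{k}{r-1}$, and let $V$ be the union of the edges of $G$. The edges through one heavy set already cover at least $(r-1)+\delta$ vertices, so $|V|\ge k$. For each $v\in V$ the link $L_G(v)$ is non-empty and $(r-1)$-uniform, and by induction
\[
|L_G(v)|\ge\frac{\delta\,h(L_G(v))}{r-1}+1-\frac{h(L_G(v))}{\binom{k-1}{r-2}}.
\]
Here $|L_G(v)|$ counts the edges of $G$ that contain $v$, and $h(L_G(v))$ counts the heavy sets of $G$ that contain $v$. Their sums over $v\in V$ are $r|G|$ and $(r-1)h$, respectively. Therefore
\[
r|G|\ \ge\ \delta h+k-\frac{(r-1)h}{\binom{k-1}{r-2}}
\ =\ \delta h+k\left(1-\frac{h}{\binom{k}{r-1}}\right)
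\ \ge\ \delta h+r\left(1-\frac{h}{\binom{k}{r-1}}\right),
\]
where the last step uses $k\ge r$ and $h<\binom{k}{r-1}$. Dividing by $r$ gives \eqref{eq:heavy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\gamma=\delta/r-1/\binom{r+\delta-1}{r-1}$. Since $\binom{r+\delta-1}{r-1}\ge r$, we have $\gamma\ge0$. Proposition~\ref{prop:heavy} says that $|G|-1\ge\gamma\,h(G)$ for every non-empty $r$-uniform $G$.

Let $F$ be weakly $H$-saturated on $[n]$, and take $G_1,\dots,G_t$ from Proposition~\ref{prop:pieces} with $m=r-1$. Every $(r-1)$-subset of $[n]$ is heavy in some $G_i$, so
\[
|F|\ \ge\ \sum_{i=1}^t(|G_i|-1)\ \ge\ \gamma\sum_{i=1}^t h(G_i)\ \ge\ \gamma\binom{n}{r-1}.
\]
This proves the theorem.\qed

\begin{remark*}
The first piece $G_1$ is a whole copy of $H$, so $|G_1|=|H|$ and $h(G_1)=|\partial_{r-1}(H)|$. Applying Proposition~\ref{prop:heavy} to the other pieces only, we get
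\[
\wsat(n,H)\ge\gamma\left(\binom{n}{r-1}-|\partial_{r-1}(H)|\right)+|H|-1.
\]
This is the slightly sharper form of Theorem~\ref{thm:main} obtained in~\cite[Section 6]{Terekhov}. For particular $H$, the polymatroid bound~\cite[Theorem 5.2]{Terekhov} can give a coefficient larger than $\gamma$. We neither use nor reprove that bound.
\end{remark*}

\section{Optimality of the lower bound}\label{sec:optimal}

We need R\"odl's theorem on economical coverings.

\begin{theorem}[\cite{Rodl}]\label{thm:rodl}
Fix integers $k\ge m\ge1$. As $N\to\infty$, there is a family of $(1+o(1))\binom{N}{m}/\binom{k}{m}$ subsets of $[N]$ of size $k$ such that each $m$-subset of $[N]$ lies in at least one of them.
\end{theorem}

The hypergraph $H$ in~\cite[Proposition 7.2]{Terekhov} is a disjoint union that includes a whole chain of hypergraphs, growing one edge at a time up to a clique. For Theorem~\ref{thm:optimal}, a clique and one further hypergraph are enough.

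\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $r=1$ take $H=K^1_\delta$; any $\delta-1$ edges form a weakly $H$-saturated hypergraph.

Let $r\ge2$ and $k=r+\delta-1$, and take disjoint $k$-sets $A$ and $B$. Let $J$ consist of all $r$-sets $e\subseteq A\cup B$ with $|e\cap B|\ne1$, together with a single $r$-set $f\subseteq A\cup B$ with $|f\cap B|=1$. Let $H$ be the vertex-disjoint union of $K_k^r$ and $J$. All codegrees in $K_k^r$ equal $\delta$. In $J$, an $(r-1)$-subset of $A$ extends to an edge by any other vertex of $A$, and an $(r-1)$-set meeting $B$ extends by any other vertex of $B$. Either way there are at least $\delta$ extensions, so $\delta^*(H)=\delta$.

For large $n$, fix $Z\subseteq[n]$ with $|Z|=3k$. Let $\mathcal C$ be a family of $k$-subsets of $[n]\setminus Z$ covering all its $(r-1)$-subsets, as given by Theorem~\ref{thm:rodl}. Put into $F$ every $r$-set with at least two vertices in $Z$ and, for each $X\in\mathcal C$, all but one of the $r$-subsets of $X$. Since $\binom{k}{r}/\binom{k}{r-1}=\delta/r$,
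\[
|F|\le\left(\binom{k}{r}-1\right)|\mathcal C|+O(n^{r-2})
=\left(\frac{\delta}{r}-\frac{1}{\binom{k}{r-1}}\right)\binom{n}{r-1}+o(n^{r-1}).
\]

We add the missing edges in three stages.
\begin{enumerate}
\item For each $X\in\mathcal C$, add the last $r$-subset of $X$ if it is still missing. It completes a copy of $K_k^r$ on $X$.
\item Add each $e$ with $|e\cap Z|=1$. It completes a copy of $J$ in which $f$ is $e$, the set $A$ is a member of $\mathcal C$ containing $e\setminus Z$, and $B$ is a $k$-subset of $Z$ containing $e\cap Z$.
\item All edges meeting $Z$ are now present. Add each remaining edge $e$. It completes a copy of $K_k^r$ on $e$ and any $\delta-1$ vertices of $Z$.
\end{enumerate}
The set $Z$ spans a clique. At least $2k$ of its vertices are unused by the copy in stages 1 and 3, and at least $k$ in stage 2, so the other part of $H$ can be placed on them. Thus every added edge completes a copy of $H$, and $F$ is weakly $H$-saturated.
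\end{proof}

\section{Bounds for arbitrary sparseness}\label{sec:general}

The \emph{sparseness} $s(H)$ is the least size of a set of degree exactly one in $H$. Tuza~\cite{Tuza} showed that $\wsat(n,H)=\Theta(n^{s-1})$ when $s(H)=s\ge1$. If $s<r$, then $\delta^*(H)=1$ and Theorem~\ref{thm:main} gives nothing, so one looks for a bound in terms of $\delta_{s-1}(H)$ instead. The proof of Proposition~\ref{prop:heavy} provides one.

\begin{proposition}\label{prop:heavy-general}
Let $0\le m<r\le k$ and $\delta>\binom{k-1-m}{r-m}$ be integers. Let $G$ be a non-empty $r$-uniform hypergraph, and let $h$ be the number of $m$-sets of degree at least $\delta$ in $G$. Then
\[
|G|\ge\frac{\delta h}{\binom{r}{m}}+1-\frac{h}{\binom{k}{m}}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. The case $h=0$ is immediate, and the case $h\ge\binom{k}{m}$ follows from $\binom{r}{m}|G|\ge\delta h$. For $m=0$ there are no other cases.

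Let $m\ge1$ and $0<h<\binom{k}{m}$, and let $V$ be the union of the edges of $G$. Some $m$-set has degree greater than $\binom{k-1-m}{r-m}$, so $|V|\ge k$. The condition on $\delta$ is unchanged when $(m,r,k)$ is replaced by $(m-1,r-1,k-1)$. Apply the induction hypothesis with these parameters to $L_G(v)$ and sum over $v\in V$. Each edge is counted $r$ times and each of the $h$ sets is counted $m$ times, so
\[
r|G|\ \ge\ \frac{\delta mh}{\binom{r-1}{m-1}}+k-\frac{mh}{\binom{k-1}{m-1}}
\ =\ r\cdot\frac{\delta h}{\binom{r}{m}}+k\left(1-\frac{h}{\binom{k}{m}}\right).
\]
The last bracket is positive and $k\ge r$, so dividing by $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The choice of $k$ gives $\delta>\binom{k-1-m}{r-m}$. Put $\gamma=\delta/\binom{r}{m}-1/\binom{k}{m}$, which is non-negative since $k\ge r$. Given a weakly $H$-saturated $F$ on $[n]$, take $G_1,\dots,G_t$ from Proposition~\ref{prop:pieces}, and let $h_i$ be the number of $m$-sets of degree at least $\delta$ in $G_i$. By Proposition~\ref{prop:heavy-general},
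\[
|F|\ \ge\ \sum_{i=1}^t(|G_i|-1)\ \ge\ \gamma\sum_{i=1}^t h_i\ \ge\ \gamma\binom{n}{m}.\qedhere
\]
\end{proof}

For $m=s-1\ge1$ and $\delta=\binom{k-m}{r-m}$ with $k>r$, Terekhov~\cite[Corollary 7.4]{Terekhov} constructed a hypergraph $H$ with $s(H)=s$ and $\delta_m(H)=\delta$ whose weak saturation number is at most the bound of Theorem~\ref{thm:general} plus $o(n^m)$. Theorem~\ref{thm:general} is therefore asymptotically optimal for these values of $\delta$, and answers~\cite[Question 8.1]{Terekhov} for them. We do not claim optimality for other values of $\delta$.

The corresponding conjecture in~\cite{Terekhov} concerns the coefficient in the polymatroid bound,
\[
\gamma_{s,H}=\min_{G}\frac{|H|-|G|-1}{|\partial_{s-1}(H)|-|\partial_{s-1}(G)|},
\]
where $G$ ranges over the non-empty subhypergraphs of $H$ with $\partial_{s-1}(G)\ne\partial_{s-1}(H)$. The next corollary is the statement of~\cite[Conjecture 8.2]{Terekhov}.

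\begin{corollary}\label{cor:conjecture}
Let $2\le s\le r<k$ and $\delta=\binom{k-s+1}{r-s+1}$. If an $r$-uniform hypergraph $H$ has $s(H)=s$ and $\delta_{s-1}(H)=\delta$, then
\[
\gamma_{s,H}\ge\frac{\delta}{\binom{r}{s-1}}-\frac{1}{\binom{k}{s-1}}.
\]
\end{corollary}

\begin{proof}
Denote the right-hand side by $\gamma$, so that $\gamma\ge0$, and let $G$ be as in the definition of $\gamma_{s,H}$. The hypergraph $H\setminus G$ is non-empty, and every member of $\partial_{s-1}(H)\setminus\partial_{s-1}(G)$ has degree at least $\delta$ in it. Since $\delta>\binom{k-s}{r-s+1}$, Proposition~\ref{prop:heavy-general} applies to $H\setminus G$ with $m=s-1$ and gives
\[
|H|-|G|-1\ge\gamma\bigl(|\partial_{s-1}(H)|-|\partial_{s-1}(G)|\bigr).\qedhere
\]
\end{proof}

\end{document}
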